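\documentclass[envcountsect,11pt]{llncs}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsfonts}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}
\begin{document}
\title{A Short Proof of the Logarithmic Gain From Trade Guarantee for Fixed Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{bilateral trade}, a seller and a buyer have independent private
valuations for one item. A \emph{fixed price} mechanism posts a price and
transfers the item if both agents accept it. Colini-Baldeschi, Goldberg,
de Keijzer, Leonardi and Turchetta proved that a suitable price approximates the
optimal gain from trade within a factor $O(\log(2/r))$, where $r$ is the
probability that trade is efficient.

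We prove this theorem in a few lines, by posting one price and integrating over
the trades that it misses. The argument needs no partition into conditional
instances and no case distinction, and it applies directly to distributions with
atoms. It gives the factor $1+2\ln(2/r)$ for the best price, and it meets the
original bound with an explicit rule. It is also sharp: it shows that the
worst-case factor is $(1+o(1))\ln(1/r)$ as $r\to0$.

Lastly, we give short derivations of the accompanying $2/r$ and double auction
guarantees.
\end{abstract}

\section{Introduction}

In the \emph{bilateral trade} problem, a seller owns an item that she values at
$w$, and a buyer values the same item at $v$. The valuations are private and are
drawn independently from known distributions. Transferring the item raises the
welfare by $v-w$, and the expected increase that a mechanism brings about is its
\emph{gain from trade}. The benchmark $\OPT$ is the gain from trading exactly
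when $v\ge w$.

Myerson and Satterthwaite \cite{MS} showed that, in general, no incentive
compatible, individually rational and budget balanced mechanism attains this
benchmark. If one asks for dominant strategies, ex-post individual rationality
and strong budget balance, then essentially only \emph{fixed price} mechanisms
remain \cite{HR,CKLT}. Such a mechanism announces a price $p$, and the agents
trade at that price when $w\le p\le v$.

The quality of a fixed price can be bounded in terms of $r=\Prb[v\ge w]$.
Colini-Baldeschi et al.\ \cite{CGKLT} gave a price that approximates $\OPT$
within a factor $2/r$. Their central result improves the factor to
$4\log\lceil2/r\rceil$, which has the best possible order of growth.
(Throughout, $\log$ has base $2$ and $\ln$ has base $e$.) The purpose of this
note is to give a simpler proof of that result.

\subsection{Our Results}

Our proof rests on one observation. Consider a buyer whose valuation $t$ is met
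or exceeded with probability $x$. If we post $t$ itself as the price, then all
buyers above him trade with every seller he could have traded with. So his
expected contribution to $\OPT$ is at most $1/x$ times the gain from trade at
price $t$. The same holds for sellers. Integrating $1/x$ over the agents who
reject a given price $p$ yields
\[
\OPT\ \le\ \GFT(p)+\ln\!\left(\frac1{\Prb[w\le p\le v]}\right)\cdot\sup_t\GFT(t),
\]
where $\GFT(t)$ is the gain from trade at price $t$. Some price is accepted by
each agent with probability at least $r/2$, and the logarithmic guarantee
follows.

Theorem~\ref{thm:main} states the outcome. The best price achieves the factor
$1+2\ln(2/r)$. The best of $2\lceil\log(2/r)\rceil$ explicit quantiles achieves
a factor below $4\log(2/r)$; this is the same number of candidates as in the two
lists of \cite{CGKLT} together. The displayed inequality is tight, and it
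identifies the worst-case factor as $(1+o(1))\ln(1/r)$
(Theorem~\ref{thm:tight}). We are not aware of an earlier determination of this
leading constant.

For completeness, we also derive the $2/r$ guarantee
(Section~\ref{sec:linear}), the double auction guarantee
(Section~\ref{sec:double}), and the guarantee for the particular price rule of
\cite{CGKLT} (Appendix~\ref{app:rule}). The proof of Theorem~\ref{thm:main}
uses none of these.

\subsection{Related Literature}

McAfee \cite{McAfee} showed that a fixed price obtains half of $\OPT$ when the
buyer's median is at least the seller's. Identity \eqref{eq:gft} below goes back
to his work, and Section~\ref{sec:linear} is his argument with a general
quantile in place of the median.

The two earlier proofs of the logarithmic bound that we know are reductions to
this case of ordered medians. In \cite{CGKLT}, $\OPT$ is covered by two events,
one of which carries at least half of it. That event is cut into
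$\lceil\log(2/r)\rceil$ pieces by locating one agent's valuation among the
dyadic quantiles of the other. The distributions are conditioned on each piece,
and McAfee's bound is applied at a price that balances the conditional
distributions. Cai, Goldner, Ma and Zhao \cite{CGMZ} extend the result to many
items. They keep the two events, the pieces and the factor $2$ lost on each
piece, but they use the dyadic quantiles themselves as prices. Our explicit rule
uses prices of this kind, and our inequality \eqref{eq:p0} is a form of the
comparison of $r/2$-quantiles made in both papers. Our proof dispenses with the
reduction: it charges each missed trade to the valuation of an agent who rejects
the price.

Integrating $1/x$ over quantiles is a familiar device. Blumrosen and Dobzinski
\cite{BD} draw a seller quantile with density $1/x$ to approximate the optimal
\emph{welfare}. They also give an instance on which fixed prices lose a factor
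$\Omega(\log(1/r))$ in gain from trade, as do \cite{CGKLT}. The closest step to
ours appears in Hartline and Wang's proof \cite{HW} of a theorem of Fei
\cite{Fei}, where such an integral compares part of the optimal gain with the
utility of an agent who proposes a price. These two papers concern Bayesian
incentive compatible mechanisms, for which Deng et al.\ \cite{DMSW} obtained the
first constant factor and Liu et al.\ \cite{LQRW} the optimal factor $2$.

\section{Preliminaries}

We write $z^+=\max\{z,0\}$, and $\one(\cdot)$ for the indicator of an event.

\paragraph{Bilateral Trade Setting.}
The valuations $v,w\ge0$ are independent, and their distributions may have
atoms. Let $\Fb(t)=\Prb[v\ge t]$ and $G(t)=\Prb[w\le t]$ be the probabilities
that the two agents accept the price $t$. Define
\[
\OPT=\Ex[(v-w)^+],\qquad \GFT(t)=\Ex[(v-w)\one(w\le t\le v)],\qquad r=\Prb[v\ge w].
\]
We assume $r>0$. We also assume $\Ex[v]<\infty$, since otherwise every price
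with $G(t)>0$ has infinite gain.

Let $S(t)=\Ex[(t-w)^+]$ and $B(t)=\Ex[(v-t)^+]$. Thus $S(t)$ is the expected
optimal gain given $v=t$, and $B(t)$ is the expected optimal gain given $w=t$.
Writing $v-w=(t-w)+(v-t)$ and using independence, we get
\begin{equation}\label{eq:gft}
\GFT(t)=\Fb(t)\,S(t)+G(t)\,B(t).
\end{equation}

\paragraph{Quantiles.}
For $x\in(0,1)$, let $V(x)=\max\{t:\Fb(t)\ge x\}$ and
$W(x)=\min\{t:G(t)\ge x\}$. Then
\begin{equation}\label{eq:quantile}
V(x)\ge t\iff x\le\Fb(t),\qquad\qquad W(x)\le t\iff x\le G(t).
\end{equation}
In particular, for uniformly random $x$, the variables $V(x)$ and $W(x)$ have
the distributions of $v$ and $w$ respectively.

The price $p_0=W(r/2)$ satisfies
\begin{equation}\label{eq:p0}
G(p_0)\ge r/2\qquad\text{and}\qquad\Fb(p_0)\ge r/2.
\end{equation}
The first inequality holds by definition. For the second, $v\ge w$ implies
$w<p_0$ or $v\ge p_0$, and $\Prb[w<p_0]\le r/2$.

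\section{A $2/r$ Guarantee for Bilateral Trade}\label{sec:linear}

We begin with the first guarantee of \cite{CGKLT}.

\begin{theorem}\label{thm:linear}
For every price $p$, we have $\GFT(p)\ge q\cdot\OPT$, where
$q=\min\{\Fb(p),G(p)\}$. A price that maximises $q$ satisfies
$\OPT\le(2/r)\,\GFT(p)$.
\end{theorem}

\begin{proof}
Since $(v-w)^+\le(p-w)^++(v-p)^+$, we have $\OPT\le S(p)+B(p)$. Multiply by $q$
and apply \eqref{eq:gft}. The second claim follows because $p_0$ has
$q\ge r/2$. \qed
\end{proof}

\section{Logarithmic Dependence on $r$}\label{sec:log}

The idea is to post $p_0$ and to bound the value of the trades that it misses.
Each such trade involves an agent who rejects $p_0$. By \eqref{eq:p0}, this
agent's quantile $x$ exceeds $r/2$, and by \eqref{eq:gft}, the agent contributes
at most $1/x$ times the gain from trade of some fixed price.

We first define the price. Let $K=\lceil\log(2/r)\rceil$, and let
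$x_i=2^i\cdot r/2$ for $0\le i<K$. These numbers lie in $(0,1)$. Let $\hat p$
have the largest gain from trade among the $2K$ prices $V(x_i)$ and $W(x_i)$,
one of which is $p_0$. We also write $M=\sup_t\GFT(t)$.

\begin{theorem}\label{thm:main}
Every bilateral trade instance satisfies
\[
\OPT\le\Bigl(1+2\ln\frac2r\Bigr)M
\qquad\text{and}\qquad
\OPT\le\Bigl(1+4\ln\frac2r\Bigr)\GFT(\hat p)\le4\log\Bigl(\frac2r\Bigr)\GFT(\hat p).
\]
\end{theorem}

\begin{proof}
Let $p$ be any price with $\Fb(p)G(p)>0$. A trade that does not take place at
$p$ has $v<p$ or $w>p$. By independence and \eqref{eq:quantile},
\begin{align}
\OPT&\le\GFT(p)+\Ex[S(v)\one(v<p)]+\Ex[B(w)\one(w>p)]\notag\\
&=\GFT(p)+\int_{\Fb(p)}^1S(V(x))\,dx+\int_{G(p)}^1B(W(x))\,dx.\label{eq:missed}
\end{align}
Since $\Fb(V(x))\ge x$ and $G(W(x))\ge x$, identity \eqref{eq:gft} gives
\begin{equation}\label{eq:charge}
S(V(x))\le\frac{\GFT(V(x))}{x}\qquad\text{and}\qquad B(W(x))\le\frac{\GFT(W(x))}{x}.
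\end{equation}
So both integrands are at most $M/x$, and
\begin{equation}\label{eq:key}
\OPT\le\GFT(p)+M\ln\frac1{\Fb(p)\,G(p)}.
\end{equation}
Taking $p=p_0$ and using \eqref{eq:p0} proves the first bound.

For the second bound, round $x\in[r/2,1)$ down to the nearest $x_i$, so that
$x_i>x/2$. Both integrands are non-increasing, so by \eqref{eq:charge} at $x_i$
they are at most $2\,\GFT(\hat p)/x$. Now \eqref{eq:missed} with $p=p_0$ gives
the factor $1+4\ln(2/r)$. This is less than $4\log(2/r)$ because
$\log(2/r)\ge1$ and $1+4\ln2<4$. \qed
\end{proof}

Note that $4\log(2/r)\le4\log\lceil2/r\rceil$, so $\hat p$ meets the bound
stated in \cite{CGKLT} for every $r$.

The short argument also gives the right constant. Let $\rho=\sup_p\Fb(p)G(p)$ be
the highest probability of trade that a fixed price can achieve. The following
theorem is proved in Appendix~\ref{app:tight}; its upper bounds come from
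\eqref{eq:key}.

\begin{theorem}\label{thm:tight}
Consider instances with $\OPT>0$. Among those with a given $\rho\in(0,1]$, the
supremum of $\OPT/M$ is exactly $1+\ln(1/\rho)$. Among those with a given
$r\in(0,1]$, it lies between
\[
1+\ln\frac1r\qquad\text{and}\qquad1+\ln\frac1r+\ln\Bigl(2+2\ln\frac1r\Bigr).
\]
\end{theorem}

\section{Double Auctions at a Fixed Price}\label{sec:double}

Now let there be $n$ unit demand buyers with valuations $v_i$ distributed as
$v$, and $m$ unit supply sellers with valuations $w_j$ distributed as $w$, all
independent. Here $\OPT$ denotes the expected gain of the best reallocation.

The \emph{balanced} mechanism of \cite{CGKLT} posts a price $p$ with
$n\Fb(p)=mG(p)$. We call this common value $T$ and assume that it is positive.
Among the agents who accept $p$, the mechanism matches as many pairs as
possible, uniformly at random. Let $N$ be the number of these pairs, and let
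$\Gamma$ be their total gain.

\begin{theorem}\label{thm:double}
We have $\Ex[\Gamma\mid N]\ge(N/T)\,\OPT$. Consequently, for every
$\epsilon\in[0,1]$, with probability at least $1-2e^{-\epsilon^2T/2}$ it holds
that $\Ex[\Gamma\mid N]\ge(1-\epsilon)\,\OPT$.
\end{theorem}

\begin{proof}
In any reallocation, equally many buyers and sellers trade, so the gain is at
most $\sum_i(v_i-p)^++\sum_j(p-w_j)^+$. Hence
\[
\OPT\le nB(p)+mS(p)=T\gamma,\qquad\text{where}\quad
\gamma=\Ex[v-p\mid v\ge p]+\Ex[p-w\mid w\le p].
\]
The matching depends on the valuations only through who accepts $p$. Given the
accepting agents and the matching, each matched pair therefore has expected gain
$\gamma$. So $\Ex[\Gamma\mid N]=N\gamma\ge(N/T)\,\OPT$.

Finally, $N$ is the minimum of two binomial variables with mean $T$. By the
Chernoff bound, each of them is below $(1-\epsilon)T$ with probability at most
$e^{-\epsilon^2T/2}$. \qed
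\end{proof}

The guarantee in \cite{CGKLT} is worded without the conditional expectation, but
its proof also bounds the expected gain given that enough pairs trade. This
reading is necessary. Take $n=m$, $w=0$ and $p=1$, and let $v=\delta^{-2}$ with
probability $\delta$ and $v=1$ otherwise. Then $T=n$ and $\OPT\ge n/\delta$,
while $\Gamma=n$ with probability tending to $1$ as $\delta\to0$.

\appendix

\section{Tightness of the Logarithmic Guarantee}\label{app:tight}

We prove Theorem~\ref{thm:tight}.

\paragraph{Upper Bounds.}
Let $A=1+\ln(1/\rho)$. Optimising over $p$ in \eqref{eq:key} gives $\OPT\le AM$.
To compare $\rho$ with $r$, note that
$x\,G(V(x))\le\Fb(V(x))\,G(V(x))\le\rho$. Therefore
\[
r=\int_0^1G(V(x))\,dx\le\int_0^1\min\{1,\rho/x\}\,dx=\rho A.
\]
Taking logarithms, we obtain $A\le1+\ln(1/r)+\ln A$. Since $\ln A\le A/2$, this
implies $A\le2+2\ln(1/r)$. Substituting this into the term $\ln A$ gives the
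stated bound.

\paragraph{Lower Bounds.}
Fix $\rho\in(0,1]$ and $\epsilon>0$. Let both valuations be at least $1$, with
\[
\Fb(t)=t^{-1-\epsilon}\qquad\text{and}\qquad G(t)=\min\{1,\rho\,t^\epsilon\}
\qquad\text{for }t\ge1.
\]
The product $\Fb(t)G(t)$ is at most $\rho/t$ and equals $\rho$ at $t=1$, so the
parameter $\rho$ has its intended meaning. Prices below $1$ give no trade, and
for $t\ge1$,
\[
\GFT(t)\le G(t)\,\Ex[v\,\one(v\ge t)]
\le\rho\,t^\epsilon\cdot\frac{1+\epsilon}{\epsilon}\,t^{-\epsilon}
=\frac\rho\epsilon\,(1+\epsilon).
\]
On the other hand, $(v-w)^+=\int\one(w\le t\le v)\,dt$. With
$h=\rho^{-1/\epsilon}$, this gives
\[
\OPT=\int_1^\infty\Fb(t)G(t)\,dt
=\int_1^h\frac\rho t\,dt+\int_h^\infty t^{-1-\epsilon}\,dt
=\frac\rho\epsilon\Bigl(1+\ln\frac1\rho\Bigr).
\]
Thus $\OPT/M\ge(1+\ln(1/\rho))/(1+\epsilon)$, and letting $\epsilon\to0$ proves
the first claim.

For the second claim, fix $\epsilon$. The probability
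$r=\Ex[\min\{1,\rho\,v^\epsilon\}]$ is continuous in $\rho$, tends to $0$ as
$\rho\to0$, and equals $1$ at $\rho=1$. So every $r\in(0,1]$ occurs for some
$\rho$. As $r\ge\rho$, that instance has
$\OPT/M\ge(1+\ln(1/r))/(1+\epsilon)$. Let $\epsilon\to0$ again. \qed

\section{The Original Price Rule}\label{app:rule}

Theorem~\ref{thm:main} uses its own list of prices. Here we record the guarantee
for the price $p^*$ of \cite{CGKLT}, by a condensed form of the argument given
there. We obtain the factor $4K=4\lceil\log(2/r)\rceil$. This is the factor that
the proof in \cite{CGKLT} yields and that the discussion there quotes; the
theorem statement there places the ceiling inside the logarithm.

We take the rule in the form in which that proof uses it, with atomless
distributions. Let $z_0=0$, and for $1\le i\le K$ let $z_i=V(2^{-i})$ and
$I_i=[z_{i-1},z_i]$. For each $i$ with $\Prb[w\in I_i]>0$, let $p_i\in I_i$ solve
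\[
\Prb[w\le p_i\mid w\in I_i]=\Prb[v\ge p_i\mid v\ge z_{i-1}].
\]
If the event $w\le V(r/2)$ carries at least half of $\OPT$, then $p^*$ is the
best of the prices $p_i$. Otherwise $p^*$ is the best price of the mirror image
list, obtained by exchanging the agents and reversing the order of valuations.

\begin{proposition}
$\OPT\le4K\cdot\GFT(p^*)$.
\end{proposition}

\begin{proof}
In the equation defining $p_i$, the right side is at least $1/2$. Hence
$\Prb[w\in I_i]\le2G(p_i)$ and $\Fb(z_{i-1})\le2\Fb(p_i)$. Moreover,
\[
(v-w)^+\one(w\in I_i)\le(p_i-w)^+\one(v\ge z_{i-1})+(v-p_i)^+\one(w\in I_i),
\]
because both indicators on the right equal $1$ when the left side is positive.
By \eqref{eq:gft}, the left side therefore has expectation at most
$2\,\GFT(p_i)$. The intervals $I_i$ cover $[0,V(r/2)]$, so summing over $i$
settles the first case.

In the second case, the trades with $v\ge w>V(r/2)$ carry at least half of
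$\OPT$. By \eqref{eq:p0} we have $V(r/2)\ge W(r/2)$, so the event $v\ge W(r/2)$
carries at least half as well. This is the mirror image of the first case. \qed
\end{proof}

\end{document}
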